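\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{slashed}

\newcommand{\etal}{{\em et al.}}
\newcommand{\vh}{\hat v}
\newcommand{\vk}{\vec\kappa}

\begin{document}
\title{On a sidereal time variation of the spin tune}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider electrons and positrons circulating in opposite directions in one
magnetic ring. A one-way anisotropy $\kappa$ of their maximum speed relative to
light leaves the trajectories unchanged, but it changes the anomalous magnetic
moment by a fraction of order $\gamma^2\kappa$. The effect cancels in an ordinary
flat ring. With two Siberian snakes it splits the two spin tunes by up to
$(8\alpha/3\pi^2)\gamma^3\kappa$, while static magnetic errors cancel in the
difference. At 5~GeV the projected statistical sensitivity is $3\times10^{-20}$ in
100~s, thirty times better than that proposed for the trajectory method, and
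$4\times10^{-22}$ in $10^6$~s.
\end{abstract}

\maketitle

Special relativity requires the maximum speed of an electron to equal the speed of
light in every direction. A difference which changes sign with the direction, the
one-way speed of light anisotropy (SLA), is harder to measure than one which does
not. Compton scattering in a storage ring limits it to
$1.6\times10^{-14}$~\cite{GRAAL}. Clocks based on Yb$^+$ ions limit the two-way
anisotropy near $10^{-20}$, but the one-way anisotropy only near $10^{-16}$, because
it enters through the orbital speed of the Earth~\cite{SANNER}. A later experiment
gained a factor of two on the former and foresees $10^{-22}$~\cite{DREISSEN}, which
would mean $10^{-18}$ for the latter. The PeV electrons of the Crab Nebula give a
one-sided bound of a few $10^{-20}$ along one line of sight~\cite{LIMA}, and several
such sources could eventually constrain all components at about
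$10^{-19}$~\cite{ALT2021}.

Wojtsekhowski proposed to reach $10^{-18}$ in 100~s by comparing the trajectories of
5~GeV electrons and positrons in one ring~\cite{BW2015}. The method was used at CESR,
with a reported limit of $5.5\times10^{-15}$~\cite{CESR}. Its enhancement by the
square of the Lorentz factor $\gamma$ rests on the assumption that the speed of the
particle stays constant in a magnetic field. Reference~\cite{BW2015} left the
dynamical connection with the SLA open, and in the minimal Standard-Model Extension
(SME)~\cite{SME} the signal is known to be absent~\cite{BK,ALT2011,CESR}.

In this paper we show that the enhancement missing from the trajectory is present in
the spin, and we find a ring in which it can be observed. The anomalous magnetic
moment comes from virtual photons, so it compares the speed of the electron with that
of light at each point of the orbit. Two spin flips per turn keep the contributions of
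opposite directions from cancelling. We take from Refs.~\cite{BW2014,BW2015} the use
of two beams against drifts, and from Ref.~\cite{BW2014} the idea of comparing their
spin frequencies. Our results are a calculation and a projected sensitivity. We report
no new experimental limit.

We set $\hbar=c=1$. The maximum speed of the electron in the direction $\vh$, minus
the speed of light in that direction, is
\begin{equation}
\delta(\vh)=\delta_{\rm even}(\vh)+\vk\cdot\vh ,
\end{equation}
where $\delta_{\rm even}(-\vh)=\delta_{\rm even}(\vh)$. With conventional photons,
$\kappa_j=-2c_{0j}$ in the SME notation of Ref.~\cite{ALT2011}. We assume minimal
coupling, the same $\delta$ for positrons, and no Lorentz violation in the couplings
to the electron spin or to the photon polarization.

\paragraph{The SLA and the trajectory:}
Let the energy $E$ be any function of the kinetic momentum $\vec p$. In a static
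magnetic field Hamilton's equations conserve $E$ and give
$d\vec p=q\,d\vec x\times\vec B$. Take the dispersion relation used in
Ref.~\cite{BW2015}, $E^2=m^2+p^2+f\,\vec e\cdot\vec p$, with a unit vector $\vec e$
and an arbitrary function $f(E)$. The one-way SLA is the case $f\vec e=2E\vk$.
In terms of $\vec P=\vec p+f\vec e/2$ the relation reads $P^2=E^2-m^2+f^2/4$.
The surface of constant energy is therefore a sphere. The velocity is normal to this
surface, hence parallel to $\vec P$, and $d\vec P=d\vec p$. With $s$ the path length,
\begin{equation}
\frac{d\vh}{ds}=\frac{q}{P}\,\vh\times\vec B ,\qquad P={\rm const}.
\label{eq:orbit}
\end{equation}
This is the ordinary equation of a trajectory, in any static magnetic field and to all
orders in $f$. The speed is not constant: it follows the maximum speed as the particle
turns.

For planar motion the connection can be given for any small anisotropy. Since
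$|d\vec p\,|=|qB|\,ds$, the bending radius $R$ is the radius of curvature of the
constant-energy curve divided by $|qB|$, as for electrons in metals~\cite{ONSAGER}.
At $\gamma\gg1$ this curve is $p(\theta)=p_0[1-\delta(\theta)]$, where $\theta$ is the
angle of the direction of motion. To first order,
\begin{equation}
\Delta R/R=-\delta-d^2\delta/d\theta^2 .
\label{eq:radius}
\end{equation}
The first harmonic drops out, the second gives the ellipse of Ref.~\cite{ALT2011}, and
none is multiplied by $\gamma^2$. Radiation adds only terms proportional to the small
fractional energy loss per turn.

\paragraph{Directional variation of the anomalous moment:}
We choose coordinates in which the electron obeys the ordinary Dirac
equation~\cite{BK}. The photon then has the inverse metric
$g^{\mu\nu}=\eta^{\mu\nu}+K^{\mu\nu}$, with $K$ small, symmetric and traceless. The
fields of the magnets change by relative amounts of order $K$, so there is no
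enhancement at tree level.

Introduce the null vectors $\zeta^\mu=(1,-\vh)$ and $\bar\zeta^\mu=(1,\vh)$. The photon
dispersion relation gives $\delta=K^{\mu\nu}\bar\zeta_\mu\bar\zeta_\nu/2$. Expand $K$
in the basis formed by $\zeta$, $\bar\zeta$ and two transverse vectors. The boost to
the electron rest frame multiplies $\zeta$ by $2\gamma$ and divides $\bar\zeta$ by
$2\gamma$. Only the $\zeta\zeta$ component gains a factor $\gamma^2$, and the others
gain at most $\gamma$. To leading order in $1/\gamma$ we can thus use
\begin{equation}
g^{\mu\nu}=\eta^{\mu\nu}+\tfrac{\delta}{2}\zeta^\mu\zeta^\nu ,\qquad
g_{\mu\nu}=\eta_{\mu\nu}-\tfrac{\delta}{2}\zeta_\mu\zeta_\nu .
\end{equation}
The determinant is that of $\eta$, and the Feynman-gauge propagator is
$-ig_{\mu\nu}/[k^2+\delta(\zeta\cdot k)^2/2]$.

A transverse magnetic field has a vector potential along $\vh$, that is, along
$\bar\zeta-\zeta$, and the same boost selects its $\zeta$ part. The potential depends
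only on a transverse coordinate, so the momentum transfer $Q=p'-p$ satisfies
$\zeta\cdot Q=0$. In the ring considered below, the rest-frame field is
$4\times10^{-7}$ of the critical field, and the loop forms over a length
$\gamma/m\approx4$~nm. First order in a locally uniform field is therefore sufficient.
The one-loop vertex is
\begin{equation}
\zeta_\mu\Gamma^\mu=-ie^2\!\int\!\frac{d^4k}{(2\pi)^4}\,
\frac{g_{\nu\rho}\gamma^\nu(\slashed p'-\slashed k+m)\slashed\zeta
(\slashed p-\slashed k+m)\gamma^\rho}{D_1D_2D_3},
\label{eq:vertex}
\end{equation}
where $D_1=k^2-2k\cdot p'$, $D_2=k^2-2k\cdot p$ and
$D_3=k^2+\delta(\zeta\cdot k)^2/2$. We combine these denominators with Feynman
parameters $x,y,z$, put $b=xp'+yp$, and substitute
\begin{equation}
k=\ell+b-\tfrac{z\delta}{2}\,\zeta\left(\zeta\cdot b+\tfrac12\zeta\cdot\ell\right).
\label{eq:shift}
\end{equation}
Because $\zeta^2=0$, the Jacobian is one and $xD_1+yD_2+zD_3=\ell^2-M^2$, with
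\begin{equation}
\begin{split}
M^2&=b^2-\tfrac{z\delta}{2}(\zeta\cdot b)^2\\
&=(1-z)^2m^2(1-z\xi)-xyQ^2 .
\end{split}
\end{equation}
Here $\xi=\delta(\zeta\cdot p)^2/2m^2=2\gamma^2\delta$.

It remains to check that the helicity-flip part of the numerator is the usual one.
First, the last term of Eq.~(\ref{eq:shift}) drops out of the numerator, since
$\slashed\zeta\slashed\zeta=0$. Second, the $\zeta_\nu\zeta_\rho$ term of
$g_{\nu\rho}$ contributes $-2\delta[\zeta\cdot(p-k)]^2\slashed\zeta$, and
$\slashed\zeta$ is diagonal in light-front helicity~\cite{BD}. Third, the same
substitution shows that the self-energy is a combination of $1$, $\slashed p$ and
$\slashed\zeta$. A corrected external spinor is thus a free spinor with a shifted mass
and a momentum shifted along $\zeta$, and $\slashed\zeta$ is diagonal between such
spinors as well.

The entire helicity flip therefore comes from the Pauli term, whose numerator
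$2m^2z(1-z)$ is that of ordinary QED~\cite{PS}. The effective anomaly is
\begin{equation}
a=\frac{\alpha}{2\pi}\int_0^1\!dz\int_0^{1-z}\!dx\,
\frac{2m^2z(1-z)}{M^2}\bigg|_{Q=0},
\end{equation}
which gives, for $\xi<1$,
\begin{equation}
a=\frac{\alpha}{\pi}\int_0^1\frac{z\,dz}{1-z\xi}
=-\frac{\alpha}{\pi}\,\frac{\xi+\ln(1-\xi)}{\xi^2}.
\label{eq:a}
\end{equation}
For small $\xi$, with $a_0=\alpha/2\pi$,
\begin{equation}
a(\vh)=a_0\left[1+\tfrac43\gamma^2\delta(\vh)\right].
\label{eq:alin}
\end{equation}
The neglected terms are of relative order $1/\gamma$ and $\alpha$, up to logarithms.

There are two checks. The singularity at $\xi=1$ is the threshold of vacuum Cherenkov
radiation. Also, the light-front formula for a photon of mass $\lambda$ and momentum
fraction $1-z$ has the integrand $z(1-z)^2m^2/[(1-z)^2m^2+z\lambda^2]$~\cite{BD}.
Inserting the effective mass $\lambda^2=-2\delta(1-z)^2E^2$ reproduces
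Eq.~(\ref{eq:a}).

First-order corrections to this vertex were studied in
Refs.~\cite{CSV,MOYOTL,AHM}. Reference~\cite{AHM} noticed their growth with energy for
stored muons and quotes a term $-(11\alpha/3\pi)\,c^{\mu\nu}p_\mu p_\nu/m^2$ in the
magnetic form factor. Equation~(\ref{eq:alin}) has the same form with 2 in place of 11.
We have not traced the difference. Our result is the complete helicity-flip amplitude,
which does not depend on a choice of form factors. The larger coefficient would only
increase the signal below.

\paragraph{Spin tunes of the two beams:}
Along the orbit the spin obeys~\cite{BMT}
\begin{equation}
\frac{d\vec S}{ds}=-\frac{q}{P}
\left[(1+a\gamma)\vec B_\perp+(1+a)\vec B_\parallel\right]\times\vec S .
\label{eq:bmt}
\end{equation}
One turn rotates it by $2\pi\nu$ about the periodic solution $\vec n_0(s)$, where $\nu$
is the spin tune. We take $\nu$ away from integers.

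Let $\delta=0$ and neglect radiation. Reversing both the charge and the direction of
motion leaves Eqs.~(\ref{eq:orbit}) and (\ref{eq:bmt}) unchanged as equations in the
same coordinate $s$. The positrons run backwards along the electron orbit, with the
same momentum because the radio frequency fixes a common period. Their one-turn spin
rotation is the inverse of that of the electrons. Hence the electron and positron tunes
$\nu^-$ and $\nu^+$ are equal in any static magnetic field, whatever its errors.

Now let $a=a_0+\Delta a$. By Eq.~(\ref{eq:orbit}), the spin acquires an extra rotation
$\gamma\,\Delta a\,\vh\times d\vh$ in each element of the orbit. A correction to the
$\vec B_\parallel$ term lacks the factor $\gamma$ and can be dropped. In the frame
carried by the unperturbed spin motion these small rotations add, and to first order
only their component along $\vec n_0$ changes the angle of the one-turn rotation.
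The electrons have $\Delta a=\frac43a_0\gamma^2\delta(\vh)$, and the positrons have
$\frac43a_0\gamma^2\delta(-\vh)$. The even part cancels in the difference, and
\begin{equation}
\begin{split}
\nu^--\nu^+&=\frac{4a_0\gamma^3}{3\pi}\,\vk\cdot\vec D ,\\
\vec D&=\oint\vh\;\left[\vec n_0\cdot(\vh\times d\vh)\right].
\end{split}
\label{eq:general}
\end{equation}

In a flat ring with the vertical direction $\hat y$ we have
$\vh\times d\vh=\hat y\,d\theta$. For a vertical spin axis this gives
$\vec D=\oint\vh\,d\theta=0$, however the bends are distributed. The comparison of spin
frequencies in ordinary rings, suggested in Ref.~\cite{BW2014}, therefore has no
signal at this order.

\paragraph{A ring with two snakes:}
A Siberian snake~\cite{DK} reverses the vertical spin component. We use two solenoids of
opposite polarity, which rotate the spin about the beam direction by $\pm\phi$, with
$\phi=\pi$. They divide the ring into arcs of bending angles $\Theta$ and $2\pi-\Theta$.
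In the frame which turns with the velocity, the arcs rotate the spin about $\hat y$ by
$\psi_1$ and $\psi_2$, the integrals of $a\gamma\,d\theta$. The one-turn rotation is
\begin{equation}
{\cal R}_v(-\phi){\cal R}_y(\psi_2){\cal R}_v(\phi){\cal R}_y(\psi_1)
={\cal R}_y(\psi_1-\psi_2).
\label{eq:map}
\end{equation}
The unperturbed tune is $a_0\gamma(\Theta-\pi)/\pi$, and
$\sigma=\vec n_0\cdot\hat y$ is $+1$ in the first arc and $-1$ in the second.
Let $\hat d$ be the electron direction in the middle of the first arc. Then
$\vec D=\oint\sigma\vh\,d\theta=4\sin(\Theta/2)\,\hat d$, and
\begin{equation}
\nu^--\nu^+=\frac{8\alpha}{3\pi^2}\,\gamma^3\sin\frac{\Theta}{2}\;\vk\cdot\hat d .
\label{eq:main}
\end{equation}
This is our main result. In any flat ring without reverse bends, $|\sigma|\le1$ implies
$|\vec D|\le\oint|\cos\theta|\,d\theta=4$. Two snakes with $\Theta$ near $\pi$ thus give
nearly the largest possible signal.

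It is useful to make $\psi_2$ a multiple of $2\pi$, because the left side of
Eq.~(\ref{eq:map}) is then independent of $\phi$. This removes the leading effect of the
energy spread on the snakes. At 5~GeV, $\gamma=9785$ and $a\gamma=11.35$. The choice
$\psi_2=12\pi$ gives $\Theta=169.6^\circ$ and a tune of $-0.65$, and each snake needs
52~T\,m. Equation~(\ref{eq:main}) becomes
\begin{equation}
\nu^--\nu^+=1.84\times10^{9}\;\vk\cdot\hat d .
\label{eq:number}
\end{equation}
For the 768~m circumference of CESR the revolution frequency is $f_0=390$~kHz, so the
spin frequencies differ by $7.2\times10^{14}\,\vk\cdot\hat d$~Hz. An anisotropy of
$10^{-18}$ would separate the two spins by 0.45~rad in 100~s. If $\hat d$ points east,
$\vk\cdot\hat d=\kappa_Y\cos\chi-\kappa_X\sin\chi$, where $\chi$ is the local sidereal
angle and $X,Y$ are the equatorial axes. The signal oscillates with its full amplitude at
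any latitude. The component along the Earth's axis is not measured.

\paragraph{Spin coherence time:}
The tunes are measured from the free precession of spins turned into the horizontal
plane. Photon emission limits its duration. We calculate this limit in a model with
arcs of constant radius, no dispersion at the snakes, no betatron motion, and the
accelerating cavity in the middle of an arc.

A relative energy deviation $\epsilon$ adds the phase
$\Phi=a\gamma\int\sigma\epsilon\,d\theta$. Write $\sigma=\bar\sigma+dw/d\theta$, where
$\bar\sigma$ is the mean and $w$ is periodic and vanishes at the cavity. The function $w$
is a triangle wave of amplitude at most $\pi/2$, so $\langle w^2\rangle\le\pi^2/12$.
Integration by parts gives, up to a constant,
\begin{equation}
\Phi=a\gamma\left[\bar\sigma\!\int\!\epsilon\,d\theta+w\epsilon
-\!\int\! w\,d\epsilon\right].
\label{eq:phase}
\end{equation}
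The first term is proportional to the displacement along the bunch. It stays bounded,
as does the second. The cavity does not contribute to the third, while each photon of
energy $\omega$ adds an independent step $a\gamma w\omega/E$. The mean of $\sum\omega^2$
over one turn is $55U_0\omega_c/24\sqrt3$, where $U_0$ is the loss per turn and
$\omega_c$ the critical energy~\cite{SANDS}. The variance of $\Phi$ thus grows per turn
by at most
\begin{equation}
\frac{\pi^2}{12}\,(a\gamma)^2\,\frac{55}{24\sqrt3}\,\frac{U_0\omega_c}{E^2}
=1.1\times10^{-8}.
\end{equation}
We used a bending radius of 88~m, for which $U_0=0.63$~MeV and $\omega_c=3.15$~keV.
The polarization decays as $\exp(-{\rm Var}\,\Phi/2)$, with a time constant of 460~s.

In a real lattice the dependence of the tune on the oscillation amplitudes must also be
suppressed. This has been done with sextupoles for deuterons, giving coherence times
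near 1000~s~\cite{SCT}. We have not designed such a lattice for electrons, so we keep
the measurement time $T$ as a parameter.

\paragraph{Sensitivity of the spin tunes to the SLA:}
A Compton polarimeter records the precession of each beam as a counting rate
$r[1+A\cos(2\pi f_st+\varphi)]$ during $|t|<T/2$. For small $A$ the Fisher information
on the spin frequency $f_s$ is
\begin{equation}
(2\pi)^2rA^2\!\int\! t^2\sin^2(2\pi f_st+\varphi)\,dt=\frac{\pi^2}{6}\,rA^2T^3 .
\end{equation}
Fluctuations of the magnets which are slow enough to be followed enter the common phase
of the two beams and leave their phase difference intact. The error of the frequency
difference is then $\sqrt{12}/(\pi A\sqrt{rT^3})$. By Eq.~(\ref{eq:number}), the error of
$\vk\cdot\hat d$ is
\begin{equation}
3\times10^{-20}\left(\frac{0.05}{A}\right)
\left(\frac{10^6\,{\rm s}^{-1}}{r}\right)^{1/2}
\left(\frac{100\,{\rm s}}{T}\right)^{3/2}.
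\label{eq:sens}
\end{equation}
The reference values are assumptions. For green light the analyzing power is 0.16 at the
Compton edge, and $10^8$ counts correspond to 1\% of the bunch used in
Ref.~\cite{CESR}. Both beams must be injected polarized for each measurement, for
example from a separate ring.

A sidereal fit to $10^4$ such measurements would determine $\kappa_X$ and $\kappa_Y$ to
$4\times10^{-22}$ each. If the coherence lasted only 10~s, ten measurements would still
give $3\times10^{-19}$ for $\vk\cdot\hat d$.

Spin tunes have already been measured at a useful level in other rings. The electron and
positron frequencies were compared to $10^{-8}$ at VEPP-2M~\cite{VEPP}, which in
Eq.~(\ref{eq:number}) would correspond to about $10^{-17}$. The deuteron tune was measured
to $10^{-10}$ in 100~s at COSY~\cite{COSY}. That resolution for each beam would
correspond to $8\times10^{-20}$.

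\paragraph{False signals:}
Energy losses and electric fields can spoil the equality of the tunes, but a second
symmetry protects it. Reflect the ring in the vertical plane through the middles of the
arcs and conjugate all charges. The bends, the cavity and the two opposite solenoids go
into themselves, and the electron beam goes into the positron beam. In a ring with this
symmetry and with equal bunch charges, $\nu^-=\nu^+$ holds even with radiation, wake
fields and beam-beam forces. The quantity $\vk\cdot\hat d$ changes sign under the same
operation. The CESR layout used in Ref.~\cite{CESR} has a mirror plane through its
north-south diameter, so $\hat d$ would point east or west as desired.

A false signal from the ring therefore needs a loss or an electric field, a departure
from this symmetry, and a sidereal variation, all together. By Eq.~(\ref{eq:phase}), an
extra loss $\Delta U$ per turn at one point shifts the two tunes by
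$\pm a\gamma w\Delta U/2\pi E$, so that
\begin{equation}
|\nu^--\nu^+|\le a\gamma\,\Delta U/2E .
\end{equation}
For a test at $10^{-20}$, the sidereal amplitude of the asymmetric loss must be below
0.016~eV, or $3\times10^{-8}U_0$. Asymmetric transverse electric fields, including those
of the other beam, enter at the order $a\gamma\,eV/E$, where $V$ is their line integral,
and need similar control. The tolerances scale in proportion to the desired limit. We
have not shown that they can be met, and in a long run they are likely to matter more
than statistics.

\paragraph{Implications of the spin tune experiment:}
Equations~(\ref{eq:orbit}) and (\ref{eq:radius}) give the connection between the SLA and
the trajectory that was sought in Ref.~\cite{BW2015}. Under minimal coupling, the
trajectory does not respond to the one-way anisotropy. Equation~(\ref{eq:main}) supplies
an observable which does respond, and which keeps the two-beam compensation of magnetic
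drifts. At the same energy and in the same 100~s, its projected statistical sensitivity
is thirty times better than the $10^{-18}$ of that proposal. A null result at $10^{-20}$
would improve the clock limits on $\kappa_X$ and $\kappa_Y$ by four orders of magnitude
and pass the sensitivity foreseen from PeV sources. It would be two-sided, and it would
need no model of an astrophysical source.

\end{document}
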